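\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\um}{\underline{m}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\uu}{\mathfrak{u}}
\renewcommand{\d}{{\rm d}}
\newcommand{\Sq}{{\rm Sq}}
\newcommand{\ad}{{\rm ad}\,}
\newcommand{\dv}{{\rm div}}

\begin{document}

\title[Deformations of the Witt-Jacobson and Special algebras]{Infinitesimal deformations of the Witt-Jacobson and Special Lie algebras in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
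We determine $H^2(L,L)$ for the Witt-Jacobson algebras $W(n;\um)$ and the Special algebras $S(n;\um)$, for all $n\geq 3$, all $\um$ and all characteristics $p>0$, except for $S(3;\um)$ with $p=2$. In this range the Special algebras have exceptional classes exactly when $n=3$ or $(n,p)=(4,3),(5,2)$. In all the other cases we construct the miniversal deformation and show that its base is smooth.
\end{abstract}

\maketitle

\section{Introduction}

Over an algebraically closed field of characteristic $p>3$, every finite-dimensional simple Lie algebra is of classical, Cartan or Melikian type (see \cite{STR}). No classification is known for $p=2,3$, where deforming a known algebra is one of the main ways of finding a new one (see \cite{BGL}). The infinitesimal deformations of a Lie algebra $L$ form the group $H^2(L,L)$ (see \cite{GER}). For $p>3$ this group vanishes if $L$ is of classical type \cite{RUD}, but not if $L$ is of Cartan type.

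Viviani \cite{VIV} studied the restricted Witt-Jacobson and Special algebras $W(n)$ and $S(n)$ in odd characteristic. His Theorem 1.1 gives the dimension $n$ for $W(n)$, apart from $W(1)$ with $p=3$. His Theorem 1.2 gives the dimension $n+1$ for $S(n)$ when $(n,p)\neq(3,3)$.

In this article we allow non-restricted algebras and any characteristic. Let $F$ be a field of characteristic $p>0$, let $\um=(m_1,\dots,m_n)$ be a tuple of positive integers, and put $m=\sum m_i$. The restricted case is $m=n$. The algebras are defined in subsection 3.1 and the cocycles in subsections 2.3 and 3.4.

\begin{theo}\label{W}
Let $n\geq 3$ and $W=W(n;\um)$. For every $p$,
$$\dim H^2(W,W)=m+(n+1)(m-n).$$
A basis is formed by the classes $\Sq(\pa_j^{p^s})$ with $0\leq s<m_j$, and the classes $\Phi_{ijs}$ and $\dv\cup\pa_j^{p^s}$ with $1\leq s<m_j$. Here $1\leq i,j\leq n$.
\end{theo}

\begin{theo}\label{S}
Let $n\geq 3$, $(n,p)\neq(3,2)$ and $S=S(n;\um)$. Then
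$$\dim H^2(S,S)=m+n(m-n)+1+e,\qquad
e=\begin{cases}
1&\text{if } n=3,\\
4&\text{if } (n,p)=(4,3),\\
10&\text{if } (n,p)=(5,2),\\
0&\text{otherwise.}
\end{cases}$$
A basis is formed by the classes $\Sq(\pa_j^{p^s})$ and $\Phi_{ijs}$, indexed as above, the class $\Theta$, and, in the three exceptional cases, the classes $\Xi$, $\Psi_l$, $\Psi_{kl}$ respectively.
\end{theo}

\begin{theo}\label{versal}
Let $L$ be as in Theorem \ref{W}, or as in Theorem \ref{S} with $e=0$. Then the family of subsection 3.4 is a miniversal deformation of $L$ over a power series ring. In particular the deformations of $L$ are unobstructed.
\end{theo}

For the restricted algebras $S(3)$, $S(4)$ with $p=3$, and $S(5)$ with $p=2$, the dimensions are $5$, $9$ and $16$. Thus \cite[Theorem 1.2]{VIV} has to be corrected for $n=3$ and for $(n,p)=(4,3)$; we confirm it in all its other cases. The class $\Xi$ is missed in Lemma 4.9 of that paper. The classes $\Psi_l$ come from the group $H^2(S(n)_0,S(n)_{-1})$, which is taken to be zero in the proof of its Proposition 4.8.

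Several parts of these results have predecessors. The deformations of the Witt-Jacobson algebras were described by D\v zumadildaev-Kostrikin \cite{DK} for $n=1$ and by D\v zumadildaev \cite{DZ1} in general; the latter paper also introduces generalized Albert-Frank algebras. Our contribution to Theorem \ref{W} is a complete proof with no restriction on $p$. The filtered deformations of the Special algebras were classified by Tyurin \cite{TYU} and Wilson \cite{WIL}, but to our knowledge the whole group $H^2(S,S)$ had not been computed for $m>n$ or in characteristic $2$. The cocycle $\Xi$ is of Gelfand-Fuks type, and its counterpart for smooth divergence-free vector fields appears in the work of Lecomte-Roger \cite{LR}. A non-filtered deformation of $S(5;\um)$ in characteristic $2$ was discovered by Bouarroudj, Grozman, Lebedev, Leites and Shchepochkina \cite{BGLLS}, so the existence of an exception in that case is not new.

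From \cite{DZ2,FS2,VIV} we take the reduction to the subalgebra of non-negative degree, and from \cite{VIV} the passage from $H^2(S,W)$ to $H^2(S,S)$. The main computation is different. We keep a single scalar component of a cocycle, and we study it by turning the eigenspaces of a toral element into free modules over a ring of functions.

We do not treat $S(3;\um)$ in characteristic $2$, nor $n\leq 2$, and we do not compute the obstructions when $e>0$. The only restricted simple algebras of the two families covered neither by \cite[Theorem 1.1]{VIV} nor by our theorems are $W(2)\cong\mathfrak{sl}_3$ and $S(3)\cong\mathfrak{psl}_4$ in characteristic $2$. These are classical, and we refer to \cite{CHE} for them.

\section{Some preliminary results on the cohomology of Lie algebras}

\subsection{The radical of a cocycle}

For a cochain $c$ of a Lie algebra and an element $a$, write $c_a=c(a,-)$. Cartan's formula is $a\cdot c=(\d c)_a+\d(c_a)$. For a $2$-cocycle it reads
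\begin{equation}\label{coc}
a\cdot c(X,Y)-c([a,X],Y)-c(X,[a,Y])=X\cdot c(a,Y)-Y\cdot c(a,X)-c(a,[X,Y]).
\end{equation}
The \emph{radical} of a cocycle $c$ is the set of $a$ with $c_a=0$. Its elements leave $c$ invariant, and hence it is a subalgebra.

\subsection{Gradings}

All our algebras and modules are $\Z^n$-graded, and we call the degrees $\alpha\in\Z^n$ \emph{weights}. We put $|\alpha|=\sum\alpha_i$ and $\underline t=(t,\dots,t)$, and we denote the standard basis of $\Z^n$ by $\ep_i$. Congruences are modulo $p$.

A cochain has weight $\mu$ if it lowers the total weight by $\mu$. Suppose that an element $h$ of the algebra acts on each weight space by a scalar $\alpha(h)$ that is additive in $\alpha$. By Cartan's formula, the cohomology of weight $\mu$ vanishes unless $\mu(h)=0$. If $\mu(h)=0$ and $c$ is a cocycle of weight $\mu$, then $c_h$ is a cocycle.

\subsection{Squaring and cup product}

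A derivation $D$ gives the $2$-cocycle (see \cite{GER})
$$\Sq(D)(X,Y)=\sum_{i=1}^{p-1}\frac{[D^iX,D^{p-i}Y]}{i!\,(p-i)!}.$$
On the Witt-Jacobson algebra we also use $(\dv\cup D)(X,Y)=\dv(X)DY-\dv(Y)DX$.

\section{The Witt-Jacobson and the Special algebras}

\subsection{Definition and basic properties}

Put $q_i=p^{m_i}$ and $\tau=(q_1-1,\dots,q_n-1)$. The divided power algebra $A$ has basis $x^{(a)}$, $\underline0\leq a\leq\tau$, with $x^{(a)}x^{(b)}=\binom{a+b}{a}x^{(a+b)}$. It is a truncated polynomial ring on the generators $x_i^{(p^s)}$, $s<m_i$, and it has commuting derivations $\pa_ix^{(a)}=x^{(a-\ep_i)}$.

The algebra $W=W(n;\um)$ consists of the fields $X=\sum X^i\pa_i$ with $X^i\in A$. For $1\leq s<m_j$, the operator $\pa_j^{p^s}$ acts on the coefficients as a derivation of $W$. The algebra $S=S(n;\um)$ is the span of the fields $D_{ij}(f)=\pa_j(f)\pa_i-\pa_i(f)\pa_j$. Equivalently, $X\in S$ if and only if the form $i_X(\d x_1\wedge\dots\wedge\d x_n)$ is exact. Let $S'$ be the kernel of $\dv X=\sum\pa_iX^i$. It is standard (see \cite[Chap.~4]{FS1}) that $S=[S',S']$ is simple for $n\geq3$, that
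$$S'=S\oplus\bigoplus_iF\,x^{(\tau-\tau_i\ep_i)}\pa_i,$$
and that $\dv W$ is the span $A_{<\tau}$ of the monomials other than $x^{(\tau)}$.

From now on $n\geq3$ and $L$ is $W$ or $S$, with $(n,p)\neq(3,2)$ if $L=S$.

The field $x^{(a)}\pa_i$ has weight $a-\ep_i$ and degree $|a|-1$. So a weight of $L$ has at most one negative entry, and that entry is $-1$. The $i$-th entry of the weight is called the $x_i$-degree. We write $L_\alpha$ for the weight spaces and $L_j$ for the part of degree $j$. The weight zero space is a torus $T$, and we put $h_{ij}=x_i\pa_i-x_j\pa_j$. A weight is \emph{admissible} if it vanishes on $T$. This means that it is congruent to some $\underline t$, with $t=0$ if $L=W$.

Put $\p=L_{\geq0}$, $\n=L_{\geq1}$ and $V=W/W_{\geq0}=\langle\pa_1,\dots,\pa_n\rangle$. Let $\q\subset\p$ be the stabilizer of $V'=\langle\pa_2,\dots,\pa_n\rangle$. It acts on $V/V'$ by a character $\chi$, which is $-\ep_1$ on $T$ and zero on the other weight spaces. We have
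$$\p=\q\oplus\bigoplus_{j>1}FE_j,\qquad E_j=x_j\pa_1.$$
We also put $\uu=\langle x_1\pa_2,\dots,x_1\pa_n\rangle$.

For $J\subset\{1,\dots,n\}$, let $A_J$ be the algebra of functions of the $x_j$, $j\in J$, and let $\m_J$ be its maximal ideal. A \emph{$J$-slice} is the sum of the $L_\alpha$ whose entries outside $J$ form a fixed tuple $\gamma$. The \emph{$J$-degree} is $\sum_{j\in J}\alpha_j$. A field $X$ is \emph{vertical} if $X^j=0$ for all $j\in J$. A slice is \emph{full} if it lies in $\q$. If $1\notin J$, the slices that are not full are those with $\gamma=0$, $-\ep_k$ or $\ep_k-\ep_1$.

\begin{lemma}\label{free}
Let $h\in T$ annihilate $A_J$ and act on a $J$-slice $M$ by $k\neq0$. Then
$$f*Z=k^{-1}[fh,Z]=fZ-k^{-1}Z(f)h$$
makes $M$ a free $A_J$-module. A basis consists of vertical fields of $J$-degree $0$ and, if $\underline0\leq\gamma\leq\tau$, the fields $x^{(\gamma)}\pa_j$, $j\in J$. In particular every element of positive $J$-degree lies in $\m_J*M$.
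\end{lemma}
\begin{proof}
We have $fh\in L$, since $fh_{ab}=D_{ab}(fx_ax_b)$ for $a,b\notin J$. The formula gives $f*(g*Z)=fg*Z$. The weights of $S'/S$ are admissible, so $S$ and $S'$ have the same slice. Given $Z\in M$, a unique combination $\sum f_j*x^{(\gamma)}\pa_j$ has the same components as $Z$ along the $\pa_j$, $j\in J$. The difference is vertical. On vertical fields $*$ is ordinary multiplication and the divergence is $A_J$-linear, so they form a free module generated in $J$-degree $0$.
\end{proof}

\begin{lemma}\label{cartan}
Let $\alpha\neq0$ be admissible. Then $L_\alpha$ is spanned by brackets of weight vectors of $\q$ whose weights restrict on $T$ neither to $0$ nor to $-\ep_1$. If $L=S$, then $\p$ is perfect.
\end{lemma}
\begin{proof}
Let $\alpha\equiv\underline t$ and $L_\alpha\neq0$.

Suppose $t\not\equiv-1$. Then $\alpha\geq\underline0$ and $|\alpha|\geq2$. For $c=2,3$ choose $Z\in L_{\alpha-\ep_c}$ with $Z^c=x^{(\alpha)}$, for instance $D_{c1}(x^{(\alpha+\ep_1)})$. For $h\in T$ with $h(x_c)=0$ we get $[Z,x_ch]=x^{(\alpha)}h$. These fields span $L_\alpha$, because $x^{(\alpha)}x_a=(t+1)x^{(\alpha+\ep_a)}$.

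Suppose $t\equiv-1$. Then $L=S$, and $L_\alpha$ is spanned by fields $D_{ab}(x^{(\beta)})$ with $a\neq1$ and $\beta=\alpha+\ep_a+\ep_b$. For $c\neq a,b$ we have
$$[x_c\pa_a,D_{ab}(x^{(\beta-\ep_c+\ep_a)})]=-D_{ab}(x^{(\beta)}).$$

The weights used restrict to $\pm\ep_c$ and $\pm(\ep_c-\ep_a)$, and these are as required since $S(3;\um)$ is excluded for $p=2$. The last assertion follows, because the non-admissible weight spaces of $\p$ lie in $[T,\p]$, and $T\subset[S_0,S_0]$.
\end{proof}

\subsection{Strategy of the proof of the Main Theorems}

The proof has three steps.

\underline{STEP I}: We bound $H^2(L,L)$ in terms of the cohomology of $\p$ with values in $V$ (subsection 3.3).

\underline{STEP II}: We construct a family of deformations of $L$ and the exceptional cocycles (subsection 3.4).

\underline{STEP III}: We prove the following proposition (sections 4 and 5).

\begin{pro}\label{main}
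\begin{itemize}
\item[(i)] $\dim H^1(\p,V)=m-n$, and a basis is given by the $\pa_j^{p^s}$ with $1\leq s<m_j$.
\item[(ii)] A basis of $H^2(\p,V)$ is given by the images of the $\Sq(\pa_j^{p^s})$, together with the $\dv\cup\pa_j^{p^s}$ if $L=W$, and with the $e$ exceptional cocycles if $L=S$.
\end{itemize}
\end{pro}

\begin{proof}[Proof of Theorems \ref{W}, \ref{S} and \ref{versal}]
Since $H^0(\p,V)=0$, Propositions \ref{main} and \ref{shapiro} give
$$\dim H^2(L,W)=\dim H^2(\p,V)+n(m-n).$$
For $L=W$ this is the stated dimension. For $L=S$, the exact sequence
$$H^1(S,W/S)\to H^2(S,S)\to H^2(S,W)$$
and Lemma \ref{quot} show that the stated dimension is an upper bound.

The listed classes are independent. Indeed, by Lemma \ref{indep} a relation among them involves neither $\Theta$ nor the $\Phi_{ijs}$, and Proposition \ref{main}(ii) applies to the others. This proves Theorems \ref{W} and \ref{S}.

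Under the hypotheses of Theorem \ref{versal}, the family of subsection 3.4 has a power series ring as its base and a bijective Kodaira-Spencer map. Such a family is miniversal (see \cite{SCH}).
\end{proof}

\subsection{Reduction to the cohomology of $\p$}

Let $\eta_i\in Z^1(L,A)$ be the cocycle $X\mapsto x_i^{(q_i-1)}X^i$, which is given by a closed $1$-form. The next result is a case of the Shapiro lemma of \cite{DZ2,FS2}.

\begin{pro}\label{shapiro}
Let $(N,\bar N)$ be $(A,F)$ or $(W,V)$. Restriction to $\p$ and projection to $\bar N$ identify the relative complex $C^*(L,L_{-1};N)$ with $C^*(\p,\bar N)$. Moreover
$$H^*(L,N)\cong\Lambda\langle\eta_1,\dots,\eta_n\rangle\otimes H^*(\p,\bar N).$$
\end{pro}
\begin{proof}
Over the Hopf algebra $H=F[\pa_1,\dots,\pa_n]/(\pa_i^{q_i})$ we have $A=H^*$ and $N={\rm Hom}_F(H,\bar N)$. Hence the $H$-linear maps from an $H$-module to $N$ correspond to the linear maps to $\bar N$. This gives the first assertion, and also an isomorphism of $H$-modules $C^r(L/L_{-1},N)=A\otimes C^r(L,L_{-1};N)$. By the K\"unneth formula, $H^*(L_{-1},A)$ is the exterior algebra on the $\eta_i$. So the cup product
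$$\Lambda\langle\eta_1,\dots,\eta_n\rangle\otimes C^*(L,L_{-1};N)\to C^*(L,N)$$
is an isomorphism on the first page of the Hochschild-Serre spectral sequence for $L_{-1}$.
\end{proof}

\begin{lemma}\label{quot}
$\dim H^1(S,W/S)\leq1$.
\end{lemma}
\begin{proof}
We follow \cite[4.2]{VIV}. The algebra $S$ is perfect and acts trivially on $S'/S$, so the divergence embeds $H^1(S,W/S)$ into $H^1(S,A_{<\tau})$. By Proposition \ref{shapiro} and Lemma \ref{cartan}, the $\eta_i$ span $H^1(S,A)$. Hence $H^1(S,A_{<\tau})$ is spanned by the $\eta_i$ and by $X\mapsto X(x^{(\tau)})$. These have distinct weights, so it is enough to show that $\eta_i$ has no lift $\tilde\eta\in Z^1(S,W/S)$.

For $j\neq i$, the field $Y=x^{(\tau-\tau_i\ep_i-\tau_j\ep_j)}\pa_i\in S$ commutes with $\pa_j$. Modulo $S'$, a lift would satisfy $\tilde\eta(\pa_j)=0$ and $\tilde\eta(Y)=x_jx^{(\tau-\tau_j\ep_j)}\pa_j$. The cocycle condition on $(\pa_j,Y)$ would then give $x^{(\tau-\tau_j\ep_j)}\pa_j\in S$, which is false.
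\end{proof}

\subsection{Construction of the deformations}

Let $R$ be the power series ring over $F$ in the variables $a_{js}$ ($0\leq s<m_j$) and $u_{ijs}$ ($1\leq s<m_j$), together with $v_{js}$ ($1\leq s<m_j$) if $L=W$, and with $\theta$ if $L=S$. Put
$$H_R=R[[\pa_1,\dots,\pa_n]]/(P_1,\dots,P_n),\qquad P_i=\pa_i^{q_i}-\sum_{j,s}u_{ijs}\pa_j^{p^s}.$$
This is a Hopf algebra with the $\pa_i$ primitive, and it is free over $R$. Its dual $A_R$ is a deformation of $A$ on which the $\pa_i$ act as commuting derivations.

We now twist the product of $A_R$ by means of the Artin-Hasse exponential $E$ (compare \cite{MAT}). The series $E(b\xi)E(b\eta)/E(b(\xi+\eta))$ has $p$-integral coefficients and involves $b$ only through $a=b^p$. Its reduction modulo $p$ is a normalized symmetric multiplicative $2$-cocycle
$$G(a;\xi,\eta)=1+a\sum_{i=1}^{p-1}\frac{\xi^i\eta^{p-i}}{i!\,(p-i)!}+O(a^2)$$
of the formal additive group. Compose the product of $A_R$ with the operator $\prod G(a_{js};\pa_j^{p^s}\otimes1,1\otimes\pa_j^{p^s})$. The new product is commutative and associative, and the $\pa_i$ are still derivations. Let $W_R=\bigoplus A_R\pa_i$ be the resulting Lie algebra.

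For $L=W$, adjoin a symbol $\pa_0$ that acts on $A_R$ as $\sum v_{js}\pa_j^{p^s}$ and commutes with the $\pa_i$. Put
$$L_R=\{X+f\pa_0\ :\ X\in W_R,\ f\in A_R,\ \dv X+\pa_0(f)+f=0\}.$$
This is the kernel of a $1$-cocycle, hence a Lie algebra. It projects bijectively onto $W_R$ because $1+\pa_0$ is invertible.

For $L=S$, lift $x^{(\tau)}$ to $A_R$, put $\varphi=1+\theta x^{(\tau)}$, and define
$$L_R=\varphi^{-1}\sum_{i,j}D_{ij}(A_R).$$
This is a Lie algebra, because $\varphi[X,Y]=-\sum D_{ij}(\varphi X^iY^j)$ whenever $\varphi X$ and $\varphi Y$ have zero divergence. The sum $\sum D_{ij}(A_R)$ is a module of boundaries in the dual of the Koszul complex of the $\pa_i$ on $H_R$. That complex computes ${\rm Tor}^{R[[\pa]]}(H_R,R)$, which is free over $R$ because the $P_i$ form a regular sequence in the ideal $(\pa_1,\dots,\pa_n)$. So the complex splits over $R$, and $L_R$ is a flat deformation of $S$.

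The first-order terms in $a_{js}$ and $v_{js}$ are $\Sq(\pa_j^{p^s})$ and $-\dv\cup\pa_j^{p^s}$. We define $\Phi_{ijs}$ and $\Theta$ as the first-order terms in $u_{ijs}$ and $\theta$. Thus $\Theta(X,Y)=\sum D_{ij}(x^{(\tau)}X^iY^j)$, which is the cocycle so denoted in \cite{VIV}.

To define the exceptional cocycles, identify $S$ with the module of exact $(n-1)$-forms and put
\begin{align*}
\Xi(X,Y)&=\textstyle\sum_{a,b}\d(\pa_aX^b)\wedge\d(\pa_bY^a)&&(n=3),\\
\Psi_l(X,Y)&=\d X^l\wedge\d Y^l\wedge\d x_l&&(n=4,\ p=3),\\
\Psi_{kl}(X,Y)&=(\d X^k\wedge\d Y^l+\d X^l\wedge\d Y^k)\wedge\d x_k\wedge\d x_l&&(n=5,\ p=2,\ k<l).
\end{align*}
The Lie derivative $X\mapsto(\d(\pa_aX^b))_{a,b}$ of the flat connection is a $1$-cocycle with values in the endomorphism-valued $1$-forms. The trace of its cup square is $2\Xi$, so $\Xi$ is a cocycle. We show in subsection 4.1 that each $\Psi$ is a cocycle. Since $\Psi(\Psi(X,Y),Z)=0$, the bracket $[\,,]+\lambda\Psi$ is then a Lie bracket for every $\lambda\in F$.

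\begin{lemma}\label{indep}
The classes $\Phi_{ijs}$, together with $\Theta$ if $L=S$, are independent modulo the classes of cocycles that vanish when one argument is in $L_{-1}$.
\end{lemma}
\begin{proof}
In a deformation over $F[\varepsilon]/(\varepsilon^2)$ with cocycle $c$, a lift $\tilde\pa_k$ of $\pa_k$ satisfies $(\ad\tilde\pa_k)^{q_k}=\varepsilon\Delta_k$ for some $\Delta_k\in{\rm End}(L)$. Changing the lift by $\varepsilon Z$ changes $\Delta_k$ by $\ad((\ad\pa_k)^{q_k-1}Z)$. So $\Delta_k$ modulo $\ad L$ depends only on the class of $c$. It is linear in $c$, and it is zero if $c(\pa_k,-)=0$.

By construction,
$$\Delta_k(\Phi_{ijs})=\delta_{ik}\pa_j^{p^s},\qquad\Delta_k(\Theta)=-\ad(x^{(\tau-\tau_k\ep_k)}\pa_k).$$
For fixed $k$, the non-zero ones among these are outer derivations of $L$ of distinct weights.
\end{proof}

\section{The cohomology of $\p$}

We prove Proposition \ref{main} one admissible weight $\mu$ at a time. There are no $1$- or $2$-cochains with $|\mu|\leq0$.

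\subsection{Weights of degree one}

Let $|\mu|=1$. Then $t\not\equiv0$, so $L=S$ and no entry of $\mu$ is zero. A $2$-cochain of weight $\mu$ is supported on $L_0\times L_0$, so the positive entries of $\mu$ add up to at most $3$. Up to permutation, this leaves
$$\mu=(1,1,1,-2)\ \text{ with }p=3,\qquad\mu=(1,1,1,-1,-1)\ \text{ with }p=2.$$
There are no $1$-cochains with $|\mu|=1$.

Let $U=\langle\pa_4\rangle$ or $\langle\pa_4,\pa_5\rangle$ respectively. Put $\mathfrak a=\langle x_1,x_2,x_3\rangle\otimes U$, and let $\mathfrak l\subset L_0$ be the subalgebra of block diagonal matrices. A cochain $c$ of weight $\mu$ is supported on $\mathfrak a\times\mathfrak a$ and has values in $\langle\pa_1,\pa_2,\pa_3\rangle$. The cocycle condition is non-trivial only on $\mathfrak l\times\mathfrak a\times\mathfrak a$, where it says that $c$ is $\mathfrak l$-invariant, and on $\mathfrak a^3$.

Invariance under $\mathfrak{sl}_3$ forces $c(fu,gv)=(u,v)\,f\times g$, where $\times$ is the cross product and $(\,,)$ is a symmetric form on $U$. The weight determines this form up to a scalar; for $p=2$ it is alternating. Such a cochain is $\mathfrak l$-invariant. On $\mathfrak a^3$ the condition is $(u,v)u'+(v,u')u+(u',u)v=0$. This holds in the first case because $3=0$, and in the second because $U$ is a plane.

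So $H^2(\p,V)_\mu$ is one-dimensional. It is spanned by the image of $\Psi_4$ or $\Psi_{45}$. These cochains belong to the relative complex, so they are cocycles by Proposition \ref{shapiro}. Permuting the entries of $\mu$ gives $4$ and $10$ classes respectively.

\subsection{Reduction to scalar cohomology}

From now on $|\mu|\geq2$. We write $x,y,z$ for $x_1,x_2,x_3$, and put $d=\mu_3$ and $\nu=\mu-\ep_1$. After renumbering the variables, one of the following holds:
\begin{itemize}
\item[(A)] $\mu_1$ is negative and is the smallest entry of $\mu$;
\item[(B)] $\mu=d\ep_3$, and then $p\mid d$;
\item[(C)] $\mu\geq\underline0$, $\mu_1\geq1$, and $d$ is the largest entry of $\mu$.
\end{itemize}
Put $J=\{2,\dots,n\}$ and $h=x\pa_x$ if $L=W$. Put $J=\{3,\dots,n\}$ and $h=h_{12}$ if $L=S$. Let $M$ be the $J$-slice containing the weight $\nu$. Then $h$ acts on $M$ by $-1$. In case (C) the slice $M$ is full, and $L_\nu\subset[\m_Jh,M]$ by Lemma \ref{free}.

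For a cochain $c$ with values in $V$, let $c^k$ be its coefficient of $\pa_k$.

\begin{proof}[Proof of Proposition \ref{main}(i)]
A $1$-cocycle $g$ of weight $\mu$ is supported on $\n$ and satisfies $g^j(Y)=-g^1([E_j,Y])$. So it is determined by $g^1$ on $L_\nu$. Moreover $g^1$ kills the brackets of elements of $\ker\chi$. In case (A) we have $L_\nu=0$, and in case (C) such brackets span $L_\nu$. In case (B), $L_\nu$ is spanned by $z^{(d)}\pa_x$, and $[f\pa_y,f_1y\pa_x]=ff_1\pa_x$ for functions $f,f_1$ of $z$. Hence $g=0$ unless $d=p^s<q_3$. In that case $g$ is a multiple of $\pa_z^{d}$, which is not a coboundary because there is no $0$-cochain of this weight.
\end{proof}

Let $c\in Z^2(\p,V)$ have weight $\mu$. The restriction $\omega$ of $c^1$ to $\q$ is a cocycle with values in $\chi$. It pairs $\q_\alpha$ with its \emph{partner} $\q_{\nu-\alpha}$; we use the same word for slices. Let $\rr$ be the radical of $\omega$. By (\ref{coc}),
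\begin{equation}\label{inv}
\omega([a,X],Y)+\omega(X,[a,Y])=0\qquad\text{for }a\in\rr\cap\ker\chi.
\end{equation}

For a $1$-cochain $g$ of weight $\mu$ with $g^1=0$ we have $(\d g)^1(E_j,Y)=-g^j(Y)$. So, without changing $\omega$, we may assume that $c^1(E_j,-)=0$ for all $j$. Then (\ref{coc}) with $a=E_j$ gives, for $j,k>1$,
\begin{gather}
c^j(Y,Z)=-c^1([E_j,Y],Z)-c^1(Y,[E_j,Z])\qquad(Y,Z\in\q),\label{first}\\
c^k([Y,Z],E_j)=(E_j\cdot E_k\cdot\omega)(Y,Z)\qquad(Y,Z\in\n),\label{second}
\end{gather}
where $E_j$ acts on bilinear forms on $\n$ in the usual way.

\begin{pro}\label{inj}
If $\omega$ is a coboundary, then so is $c$.
\end{pro}
\begin{proof}
We may assume $\omega=0$. By (\ref{first}), $c$ vanishes on $\q\times\q$. It remains to consider $\kappa_{jk}(Y)=c^k(Y,E_j)$ for $Y\in\n$ and $j,k>1$.

The first component of (\ref{coc}) on $(E_j,E_k,Y)$ shows that $\kappa_{jk}=\kappa_{kj}$. The same identity on $(a,Y,E_j)$, $a\in\q$, shows that $\kappa:\n\to{\rm Hom}(\p/\q,V')$ is $\q$-equivariant. Hence $\kappa$ kills $[\n+\uu,\n]$, and its image is an $\mathfrak{sl}_{n-1}$-stable space of symmetric matrices. Such a space is zero as soon as one off-diagonal entry vanishes on it. For odd $p$, one diagonal entry is also enough.

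The entry $\kappa_{jk}$ is supported on $L_\alpha$ with $\alpha=\mu+\ep_1-\ep_j-\ep_k$. We take $(j,k)=(2,3)$ unless we say otherwise. Note that some $h'\in T$ satisfies $h'(z)=0$ and $\alpha(h')\neq0$.

\emph{Case $\mu\geq\underline0$, $d\geq2$.} The $\{3\}$-slice of $\alpha$ has positive $x$-degree, so it lies in $\n+\uu$. As $\alpha_3\geq1$, Lemma \ref{free} gives $L_\alpha\subset[\n,\n+\uu]$.

\emph{Case $\mu=\underline1$.} For odd $p$ take $j=k=2$. Then $L_\alpha$ is spanned by $x^{(2)}zx_4\cdots x_n\pa_y=\frac12[x\pa_z,xz^{(2)}x_4\cdots x_n\pa_y]$. For $p=2$ we have $\alpha=(2,0,0,1,\dots,1)$. Lemma \ref{free} for $\{1\}$-slices shows that $L_\alpha$ is zero or equals $[x^{(2)}h_{24},L_{\alpha-2\ep_1}]\subset[\n,\n]$.

\emph{Case $\mu_1=-1$.} Here $L=S$, and $L_\alpha$ is spanned by the fields $[x\pa_l,f\pa_x]$ with $l>1$ and $f=x^{(\alpha+\ep_l)}$. The exponent of $y$ or of $z$ in $f$ is not congruent to $-1$, so $f\pa_x\in\n$.

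\emph{Case $\mu_1\leq-2$.} We may assume $\mu_1=-2$. If $\mu_i\leq0$ for some $i>1$, take $j=i$ and $k\neq j$. If $\mu_i=1$, then $p=3$ and we take $j=k=i$. In both situations $L_\alpha=0$. Otherwise order the variables so that $\mu_2\geq\mu_3\geq2$. Then $L_\alpha$ is spanned by $[z^{(\mu_3-1)}h',f\pa_x]$ with $\deg f=\mu_2-1+\sum_{i>3}\mu_i$. This lies in $[\n,\n]$ unless $\mu=(-2,2,2)$, which forces $p=2$ and $L=W$. In that last case (\ref{coc}) on $(yz\pa_y,E_2,E_3)$ gives $c^2(yz\pa_x,E_3)=0$, as required.
\end{proof}

\subsection{Weights with a negative entry}

\begin{pro}\label{neg}
In case (A) we have $\omega=0$, and hence $H^2(\p,V)_\mu=0$.
\end{pro}
\begin{proof}
The weight $\nu$ must be a sum of two weights of $L$. So we may assume that $\mu_1=-1$ and that the other entries are non-negative. Then $L=S$ and all $\mu_i\equiv-1$.

The fields of non-negative $x$-degree lie in $\rr$. The remaining ones are the $f\pa_x$, where $f$ is a monomial in $x_2,\dots,x_n$ of degree at least $2$, other than the top monomial. Call $f$ \emph{null} if $f\pa_x\in\rr$, and write $\omega(f,g)$ for $\omega(f\pa_x,g\pa_x)$. For $k>1$ and a monomial $u\neq1,x_k$, the field $u\pa_k-\pa_k(u)x\pa_x\in\rr\cap\ker\chi$ acts by $f\mapsto\pa_k(uf)$. This operator preserves nullity and leaves $\omega$ invariant.

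Suppose that $u\neq1$ and $f$ do not involve $x_k$. Apply the operator attached to $ux_k$. Since $g$ must have $x_k$-degree $\mu_k$, we get $\omega(uf,g)=-(\mu_k+1)\omega(f,ug)=0$. Therefore:
\begin{itemize}
\item[$(*)$] a monomial of degree at least $3$ that misses a variable and is not of the form $x_i^{(p^s)}$ is null.
\end{itemize}

Let $n\geq4$, and let $x^{(\gamma)}$ involve all of $x_2,\dots,x_n$. Choose $b>1$ with $\gamma_b<\tau_b$, and $c\neq1,b$. Then $x^{(\gamma)}=\pa_b(u\,x_b^{(\gamma_b+1)}x_c^{(\gamma_c)})$ with $u\neq1$, so it is null by $(*)$. Hence the monomials that are not null are quadratic or of the form $x_i^{(p^s)}$. As all $\mu_i\equiv-1$, this leaves only $p=2$ and $\mu=(-1,1,1,1,1)$.

For that weight, consider the pairs
$$(x_2x_4\pa_3,\ x_3x_5\pa_2),\qquad(x_4x_5\pa_3,\ x_3h_{12}),\qquad(x_4x_5\pa_2,\ x_2h_{13}).$$
Their brackets are $x_4x_5h_{23}$, $x_4x_5h_{12}$ and $x_4x_5h_{13}$, with sum zero. On these pairs $E_2\cdot E_3\cdot\omega$ takes the values $\omega(x_2x_4,x_3x_5)$, $0$ and $0$. So (\ref{second}) gives $\omega(x_2x_4,x_3x_5)=0$. By symmetry $\omega=0$.

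Let $n=3$, so that $p$ is odd. We claim that $y^{(b)}z^{(c)}$ is null if $b+c\geq3$ and $p\nmid b+c$. By $(*)$ we may assume $b,c\geq1$. If $b\geq2$ and $b\not\equiv-1$, then $y^{(b+1)}$ is null, and so is $\pa_y(z^{(c)}y^{(b+1)})$. The same applies with $b$ and $c$ exchanged. There remains $b\equiv c\equiv-1$, with, say, $b<\tau_2$. Then $y^{(b+1)}z^{(c-1)}$ is null by the previous case, and so is $\pa_y(z\cdot y^{(b+1)}z^{(c-1)})=-y^{(b)}z^{(c)}$.

If $\omega(f,g)\neq0$, then $\deg f+\deg g\equiv-2$. By the claim one of $f,g$ is quadratic, and then so is the other. Hence $p=3$ and $\mu=(-1,2,2)$. Invariance under $y\pa_z$ on the pair $(yz,z^{(2)})$ gives $2\omega(y^{(2)},z^{(2)})=-\omega(yz,yz)=0$.
\end{proof}

\subsection{Weights with one non-zero entry}

\begin{pro}\label{single}
In case (B), $H^2(\p,V)_\mu=0$ unless $d=p^s$ with $1\leq s\leq m_3$. For such $d$, a basis is given by $\Sq(\pa_z^{d/p})$, together with $\dv\cup\pa_z^d$ if $L=W$ and $s<m_3$.
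\end{pro}
\begin{proof}
Let $B=A_{\{3\}}$, with maximal ideal $\m$, and write $f'=\pa_zf$ and $X_f=f\pa_z-f'y\pa_y$. For weight reasons $\rr$ contains the fields of positive $x$-degree. It also contains the fields of $x$-degree $0$ that have positive $x_k$-degree for some $k\neq1,3$. Put
$$\beta(f,g)=\omega(f\pa_y,gy\pa_x)\qquad(f,g\in\m).$$
Apply (\ref{inv}) to $ux\pa_y$, $u\in B$, and to $y\pa_z$. For $g\in\m$ and $\deg f\geq2$ we get
\begin{equation}\label{b1}
\omega(ugh_{12},f\pa_x)=-\beta(uf,g),\qquad\omega(X_g,f\pa_x)=\beta(g,f').
\end{equation}
Now (\ref{coc}) on $(X_f,u\pa_y,gy\pa_x)$ gives
\begin{equation}\label{b2}
\beta(f,(ug)')=\beta((fu)',g)+\beta(u,fg'-f'g)\qquad(f,u,g\in\m).
\end{equation}

We claim that $\beta(uf,g)=\beta(f,ug)$ for all $u,f,g\in\m$. For $\deg f\geq2$ this follows from (\ref{b1}), so we must treat the first argument $z$.

For odd $p$, take monomials $f,g$ with $\deg f+\deg g=d\equiv0$. Using (\ref{b2}) for the triples $(z,f,g)$ and $(f,z,g)$ we find
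$$\beta(z,(fg)')=0,\qquad-2\beta(zf',g)=\beta(z,fg'-f'g).$$
Hence $\beta(zf',g)=\beta(z,f'g)$. This proves the claim, since it is trivial when $u$ is the top monomial.

For $p=2$ there is $h'\in T$ with $h'(x)=x$ and $h'(y)=h'(z)=0$. By (\ref{coc}) we have $\beta(f,ug)=-\omega(uh',fg\pa_x)$, so $\beta(f,ug)$ is symmetric in $f,u,g$. If $\deg u\geq2$, then $\beta(z,ug)=\beta(u,zg)=\beta(zu,g)$. If $u=z$, then $\beta(z,zg)=\beta(g,z^2)=0=\beta(z^2,g)$.

So $\beta$ is a Hochschild cocycle and defines a class of degree $d$ in ${\rm Ext}^2_B(F,F)$. Adding coboundaries to $\omega$ changes $\beta$ by an arbitrary Hochschild coboundary $\psi(fg)$. Since $B$ is a truncated polynomial ring, this group has one basis element in each degree $p^s$, $1\leq s\leq m_3$, and one in each degree $p^s+p^{s'}$, $s<s'<m_3$. The latter is detected by $\beta(f,u)-\beta(u,f)$ with $f=z^{(p^s)}$ and $u=z^{(p^{s'})}$. If it has degree $d$, then $s\geq1$, and (\ref{b2}) with $g=z$ shows that this difference is $\beta(z^{(d-1)},z)$. That value is zero for the product cocycle representing the basis element and for all coboundaries. So these classes do not occur. If $d=p^s$, the cocycle $\Sq(\pa_z^{d/p})$ has $\beta(z^{(d/p)},z^{(d-d/p)})=-1$, while coboundaries vanish on this pair.

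We are thus reduced to $\beta=0$. Then $\rr$ contains $f\pa_y$ and, by (\ref{b1}), $fh_{12}$ and $X_f$, for all $f\in\m$. It also contains $f\pa_k=[f\pa_y,y\pa_k]$ for $k>3$, and $fh'=[f\pa_y,yh']$ for $h'\in T$ killing $y$ and $z$. So $\omega$ is determined by the linear form $\lambda(h')=\omega(h',z^{(d)}\pa_x)$ on $T$.

By Proposition \ref{main}(i), the cocycle $c_{h'}$ is zero unless $d=p^s<q_3$, and in that case $c_{h'}=\lambda(h')\pa_z^d$. The form $\lambda$ vanishes on $X_z=h_{32}$ and on $h_{2k}=[y\pa_k,x_k\pa_y]$ for $k>3$, since these lie in $\rr$. It also vanishes on $h_{12}=[x\pa_y,y\pa_x]$, as we now check.

If $L$ contains a field $z^{(d)}\pa_l$ with $l\geq3$, use the $l$-th component of (\ref{coc}) on the triple $(x\pa_y,y\pa_x,z^{(d)}\pa_l)$. Otherwise $L=S$, $n=3$ and $p$ is odd. Then $a\mapsto(v\mapsto c(a,z^{(d)}v))$ is a $1$-cocycle of $\mathfrak{sl}_2$ with values in ${\rm End}\langle\pa_x,\pa_y\rangle$. Its value at $h_{12}$ is a sum of commutators, so its trace $2\lambda(h_{12})$ is zero.

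Hence $\lambda=0$ if $L=S$, and $\lambda$ is a multiple of the divergence if $L=W$. The cocycle $\dv\cup\pa_z^d$ has $\beta=0$ and $\lambda=\dv$, while coboundaries have $\lambda=0$. Proposition \ref{inj} completes the proof.
\end{proof}

\subsection{Weights with two positive entries}

We are left with case (C). The weight $\underline1$ of $S(3;\um)$ is treated in Proposition \ref{xi} and is excluded until then. Hence the $J$-degree of $\mu$ is at least $2$. We shall prove that $\omega$ is a coboundary.

Let $\q^k$ be the eigenspaces of $h$ in $\q$. Let $\p_J$ be the algebra of fields in the variables $x_j$, $j\in J$, that vanish at the origin. For $Y\in\p_J$, put $\tilde Y=Y$ if $L=W$, and $\tilde Y=Y-\dv(Y)y\pa_y$ if $L=S$. The part of $\q$ in the $J$-slice $\gamma=0$ is the subalgebra
$$\g=A_Jh\oplus\{\tilde Y:Y\in\p_J\},\qquad[\tilde Y,fh]=Y(f)h.$$

\begin{pro}\label{norm}
After adding a coboundary to $\omega$, we have $T+A_Jh\subset\rr$ and $\omega(\g,\m_J*M)=0$. If $|J|\geq2$, then $\g\subset\rr$.
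\end{pro}
\begin{proof}
For $h'\in T$, the $1$-cocycle $\omega_{h'}$ kills $[\m_Jh,M]\supset L_\nu$. So $T\subset\rr$.

The algebra $\q^0$ acts on $N=\q^{-1}\oplus F\zeta$ by $a\cdot Z=[a,Z]+\omega(a,Z)\zeta$ and $a\cdot\zeta=\chi(a)\zeta$. For $f\in A_J$, let $\rho_f$ be the action of $-fh$. These operators commute, $\rho_1=1$, and $\rho_f\zeta=0$ for $f\in\m_J$. By Lemma \ref{free} we can write
$$(\rho_f\rho_g-\rho_{fg})Z=\delta_Z(f,g)\zeta\qquad(f,g\in\m_J).$$
The form $\delta_Z$ is symmetric. It vanishes for $Z\in\m_J*M$, because the $\rho_f$ commute. Taking the commutator with $\tilde Y$ gives
\begin{equation}\label{delta}
\delta_Z(Yf,g)+\delta_Z(f,Yg)+\delta_{[\tilde Y,Z]}(f,g)=0.
\end{equation}

We claim that $\delta=0$. If not, choose a basis element $Z$ of $M$ with $\delta_Z\neq0$, vertical if possible. Then the last term of (\ref{delta}) vanishes whenever $Y$ has positive degree. Taking $Y=u\pa_j$ with $\deg u\geq2$ and $f=x_j$, we get
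$$\delta_Z(u,g)=-\delta_Z(x_j,u\pa_jg).$$
For $g=x_i$ this gives $\delta_Z(u,x_i)=0$: choose $j\neq i$ if $|J|\geq2$, and use that $p$ is odd if $|J|=1$. The same formula now gives $\delta_Z(u,g)=0$ for all $g$. So $\delta_Z(x_i,x_k)\neq0$ for some $i,k\in J$. As the $J$-degree of $\mu$ is at least $2$, the field $Z$ is vertical and the $J$-part of $\mu$ is $\ep_i+\ep_k$. There are three possibilities.
\begin{itemize}
\item $i=k$ and $|J|\geq2$. For $j\in J$, $j\neq i$, the field $x_i\pa_j$ commutes with $Z$. Then (\ref{delta}) with $(f,g)=(x_j,x_i)$ gives $\delta_Z(x_i,x_i)=0$.
\item $i\neq k$. Then $L=S$, $\mu=(1,1,1,1)$ and $Z=D_{12}(xy^{(2)})$. We have $[z\pa_y,Z]=zh$ and $[Z,x_4Z]=0$. So (\ref{coc}) on $(z\pa_y,Z,x_4Z)$ gives $\omega(zh,x_4Z)=\omega(zx_4h,Z)$, that is, $\delta_Z(z,x_4)=0$.
\item $|J|=1$. Then $\mu=(2,2,2)$ and $Z=D_{12}(x^{(2)}y^{(3)})$. This is a multiple of $[xyh,D_{12}(xy^{(2)})]$ if $p\geq5$, and of $[y^{(3)}h,D_{12}(x^{(2)})]$ if $p=3$. Both $xyh$ and $y^{(3)}h$ commute with the $\rho_f$ and kill $\zeta$, so $\delta_Z=0$.
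\end{itemize}
Each possibility is contradictory, which proves the claim.

Thus $M\oplus F\zeta$ is an $A_J$-module. As $M$ is free, the projection to $M$ has a homogeneous $A_J$-linear section. Changing $\omega$ by the corresponding coboundary, we get $A_Jh\subset\rr$. Then (\ref{inv}) and $[\tilde Y,fh]=Y(f)h$ give $\omega(\g,\m_J*M)=0$.

It follows that $\tilde Y\in\rr$ if $Y$ has degree at most $1$, or if its weight has a negative entry. For $|J|\geq2$ these fields generate $\p_J$. Indeed,
$$D_{ab}(fg)=-[f\pa_a,g\pa_b]$$
if $f$ does not involve $x_a$ and $g$ does not involve $x_b$. So the subalgebra they generate contains all the divergence-free fields of $\p_J$. The divergences of its elements include $1$ and the $x_a$, and they form a space stable under those operators $f\pa_a$ with $f\in\m_J$. This space therefore contains every $x_a^{(i)}=x_a^{(i)}\pa_b(x_b)$, and then every monomial of $A_J$ except the top one.
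\end{proof}

\begin{pro}\label{big}
If $|J|\geq2$, the cocycle $\omega$ normalized as above is zero.
\end{pro}
\begin{proof}
Unless we say otherwise, slices and vertical fields refer to $\{3\}$. Let $\m=\m_{\{3\}}$ and $\mathfrak t=\{h'\in T:h'(z)=0\}$, so that $\m\mathfrak t\subset\g\subset\rr$. Let $w$ be a variable of $A_J$ other than $z$.

Call a slice $\gamma$ \emph{generic} if $\gamma$ and $\ep_1$ are independent on $\mathfrak t$. For $W$ this means that some $\gamma_k$, $k\neq1,3$, is prime to $p$. For $S$ it means that these $\gamma_k$ are not all congruent. The partner of a generic slice is generic. We first show that $\rr$ contains every element of $\q$ lying in a generic slice.

Let $\gamma$ be generic with full partner. Choose $h'\in\mathfrak t$ with $\gamma(h')=0$ and $\ep_1(h')\neq0$. For $X\in\q$ in the slice $\gamma$ and $f\in\m$, formula (\ref{inv}) gives
\begin{equation}\label{gen}
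\omega(X,[fh',Y])=\omega(X(f)h',Y).
\end{equation}
By Lemma \ref{free}, every vertical $X$ of $z$-degree less than $d$ lies in $\rr$. Suppose that $\gamma$ is also full. Since $\rr$ is stable under $\m\mathfrak t$, it contains all the vertical fields of the slice. Then (\ref{gen}) shows that it contains the remaining basis element, and hence the whole slice.

The generic slices that are not full meet $\q$ in $\m\pa_k$ or $\m x_k\pa_x$, with $k\neq1,3$, and their partners are full. They are generated by $z\pa_k$ and $zx_k\pa_x$ under $\g$. To see this, use $f\pa_z$ if $L=W$, and $f\pa_z-f'x_l\pa_l$ with $l\neq1,3,k$ if $L=S$. If $d\geq2$, these generators lie in $\rr$ by the previous paragraph.

If $d=1$, then $L=S$, $n\geq4$ and $\mu=\underline1$. The fields $z\pa_k$ with $k>3$ lie in $\g$, and $zx_k\pa_x=[[x_k\pa_z,z\pa_y],yz\pa_x]$. So it suffices to treat $z\pa_y$ and $yz\pa_x$. The result on full generic slices holds equally for slices in the direction of $w$.
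\begin{itemize}
\item For odd $p$, it applies in that direction to $z\pa_y$ and $y^{(2)}\pa_x$, whose bracket is $yz\pa_x$.
\item For $p=2$, the field $yz\pa_x$ commutes with $wh$, and its partner lies in $[wh,\q]$. So $yz\pa_x\in\rr$. If $n\geq5$, then $z\pa_y$ is generic in the direction of $w$.
\item For $p=2$ and $n=4$, by (\ref{gen}) it remains to pair $z\pa_y$ with the vertical fields of weight $(0,2,0,1)$. These are $y^{(2)}Z=[y^{(2)}\pa_z,zZ]$ with $Z$ vertical of weight $\ep_4$. Here $zZ\in\g$, and $y^{(2)}\pa_z$ is generic in the direction of $w$. So they lie in $\rr$.
\end{itemize}

Consequently the $\rr$-module $\q/\rr$ has only non-generic weights. Generic elements act on it by zero, and so do their brackets. Among these brackets are $[z\pa_k,x_k\pa_z]=h_{3k}$ for $k\neq1,3$, and $[f\pa_w,wh]=fh$ for $f\in\m$. The first ones show that every weight of $\q/\rr$ restricts on $T$ to some $l\ep_1$. If $l\neq0,-1$, both the weight and its partner lie in full slices on which $h$ is invertible. One of the two has positive $z$-degree, so its weight space lies in $[\m h,\q]\subset\rr$.

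Hence the weights of $\q/\rr$ restrict on $T$ to $0$ or $-\ep_1$. By Lemma \ref{cartan}, $\rr$ contains all the admissible weight spaces. These are the partners of the remaining ones, so $\omega=0$.
\end{proof}

\section{The Special algebra in three variables}

We finish case (C) for $L=S(3;\um)$, with $p$ odd. Here $J=\{3\}$, and we write $\m=\m_J$, $f'=\pa_zf$ and $X_f=f\pa_z-f'y\pa_y$. The slices are indexed by pairs $(a,b)$, and $h$ acts on them by $a-b$. Those that are not full are $(0,0)$, $(0,-1)$, $(-1,0)$ and $(-1,1)$. For $a\not\equiv b$, the basis of Lemma \ref{free} consists of
$$P_{a,b}=D_{12}(x^{(a+1)}y^{(b+1)}),\qquad Q_{a,b}=x^{(a)}y^{(b)}\pa_z,$$
where a field is omitted if its exponents are out of range.

\subsection{The weights other than $(1,1,1)$}

Let $d\geq2$, and normalize $\omega$ as in Proposition \ref{norm}. We shall use two remarks.

First, let $X\in\q^k$ and $Y\in\q^l$ with $k+l=-1$ and $kl\neq0$. For $f\in\m$, formula (\ref{inv}) reads
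\begin{equation}\label{kl}
k\,\omega(f*X,Y)+l\,\omega(X,f*Y)=0.
\end{equation}
Move $fg$ across in one step, and then in two steps. This gives $l(k+l)\,\omega(X,fg*Y)=0$, so
\begin{equation}\label{two}
\omega(X,fg*Y)=\omega(f*X,g*Y)=0\qquad(f,g\in\m).
\end{equation}

Second, a vertical field of $\q^0$ commutes with $\m h$. So it lies in $\rr$ if its $z$-degree is less than $d$ and its partner slice is full, that is, if its slice is not $(\mu_1,\mu_2)$. This applies to $gh$ and $zgh$ for any monomial $g=x^{(a)}y^{(b)}$ with $a\equiv b$ and $(a,b)\neq(\mu_1,\mu_2)$.

\begin{lemma}\label{Xf}
We have $\g\subset\rr$.
\end{lemma}
\begin{proof}
By Proposition \ref{norm}, $X_{z^{(j)}}\in\rr$ except possibly in two cases: $j=d+1$, where it pairs with $P=P_{\mu_1-1,\mu_2}$, and $j=d+2$, where it pairs with $Q=Q_{\mu_1-1,\mu_2}$. We have
$$[X_{z^{(a)}},X_{z^{(j+1-a)}}]=\left(\tbinom ja-\tbinom j{a-1}\right)X_{z^{(j)}}.$$
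If $j\geq4$ is not a power of $p$, the coefficient is non-zero for some $2\leq a<j$. Take for $a$ the largest power of $p$ dividing $j$ if $p\mid j$; otherwise take $a=3$ if $j\equiv3$, and $a=2$ if not. So we need only consider $f=z^{(j)}$ with $j=3$ or $j=p^s$, and we may assume that the $X_{z^{(i)}}$ with $i<j$ lie in $\rr$.

By (\ref{inv}), $\omega(X_f,[gh,\q])=0$ as soon as $gh$ and $[X_f,gh]$ lie in $\rr$. For $g=x^{(a)}y^{(b)}$ as above, $[X_f,gh]=-bf'gh$. This is zero if $p\mid b$. For $g=xy$ and $(\mu_1,\mu_2)\neq(1,1)$ it lies in $\rr$, because $[X_{f'},zgh]=(2-j)f'gh$. Now, up to non-zero scalars:
\begin{itemize}
\item if $j=d+1=p^s$, then $P=[y^{(\mu_2+1)}h,P_{\mu_1-1,-1}]$;
\item if $j=d+1=3<p$, then $P=[xyh,P_{0,1}]$;
\item if $j=d+2=p^s$ and $p\geq5$, then $Q=[xyh,Q_{\mu_1-2,\mu_2-1}]$;
\item if $j=d+2=3^s$, $p=3$ and $(\mu_1,\mu_2)\neq(1,1)$, then $Q=[x^{(\mu_1-1)}y^{(\mu_2-1)}h,y\pa_z]$.
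\end{itemize}
There remains $p=3$ and $\mu=(1,1,3^s-2)$, with $s\geq2$ and $Q=y\pa_z$. The partner $z^{(d+1)}y\pa_x$ of $x\pa_z$ lies in $z^2*\q$, so $x\pa_z\in\rr$ by (\ref{two}). Since $x\pa_z$ commutes with $Q$ and $X_f=f'h-[x\pa_z,f\pa_x]$, we get $\omega(X_f,Q)=0$.
\end{proof}

\begin{lemma}\label{good}
We have $\q^k\subset\rr$ for $k\neq0,-1$.
\end{lemma}
\begin{proof}
Let $X$ be a basis element of a full slice in $\q^k$ whose partner is full. Its partner space is spanned by elements $f*Z$, with $Z$ a basis element and $f$ a monomial of degree at least $2$. By (\ref{two}) we may assume $f=z^{(p^s)}$ with $s\geq1$. Then
$$[X_f,z*Z]=f*Z+z*[X_f,Z].$$
Both $[X_f,Z]$ and $[X_f,X]$ have positive $z$-degree, so they lie in $\m*\q$. Therefore, by (\ref{inv}) and (\ref{two}),
$$\omega(X,f*Z)=-\omega([X_f,X],z*Z)=0.$$
So the whole slice lies in $\rr$.

It remains to treat $\m\pa_y$ and $\m y\pa_x$. Take $X=z\pa_y$, whose partner slice is full. For $f=z^{(p^s)}$ with $s\geq1$ we have $[X_f,X]=f\pa_y$. The same computation gives $\omega(z\pa_y,f*Z)=-\omega(f\pa_y,z*Z)$, whereas (\ref{kl}) shows that these two values of $\omega$ are equal. So both vanish. The only other possibility is $f=z$, which occurs for $\mu=(2,2,2)$ and $Z=P_{1,3}$. Then $Z$ is a multiple of $[xyh,P_{0,2}]$, and both factors lie in $\rr$. Hence $z\pa_y\in\rr$.

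It follows that $f\pa_y=[X_f-f'h,z\pa_y]\in\rr$ for all $f\in\m$. Finally $y^{(2)}\pa_x\in\rr$, by the first paragraph if $p\geq5$, and by the second remark above if $p=3$. So $fy\pa_x=[f\pa_y,y^{(2)}\pa_x]\in\rr$.
\end{proof}

\begin{pro}\label{three}
We have $\omega=0$.
\end{pro}
\begin{proof}
On $\q/\rr$, the element $h$ has only the eigenvalues $0$ and $-1$. The elements $x\pa_z,z\pa_y\in\rr$ raise the eigenvalue by $1$, so their bracket $x\pa_y$ acts by zero. Hence $fh=[x\pa_y,fy\pa_x]$ acts by zero for $f\in\m$, that is, $\m*\q^{-1}\subset\rr$.

We claim that every non-admissible weight space of $\q^0$ lies in $\rr$. The slice $(0,0)$ is covered by Lemma \ref{Xf}. In the slice $(\mu_1,\mu_2)$, a non-admissible weight has partner $z^{(i)}\pa_x$ with $i\geq2$ and $p\nmid i$. This field is a multiple of $[z\pa_y,z^{(i-1)}y\pa_x]$, so it lies in $\rr$.

Any other slice $(a,b)$ with $a\equiv b$ is full and has a full partner. So its elements of $z$-degree at most $1$ lie in $\rr$. On its vertical part $\{gP_{a,b}\}$, and on the coefficients $g$ of $Q_{a,b}$ in the quotient, $X_f$ acts by
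$$g\mapsto fg'-\lambda f'g,$$
with $\lambda=b$ and $\lambda=b+1$ respectively. In both cases the weight belonging to $g=z^{(i)}$ is admissible if and only if $i\equiv\lambda$. For $i\geq2$, the field $X_{z^{(i)}}$ sends $z$ to $(1-\lambda i)z^{(i)}$. If $i<\tau_3$, the field $X_{z^{(i+1)}}$ sends $1$ to $-\lambda z^{(i)}$. So $z^{(i)}$ is reached unless $i\equiv\lambda\equiv-1$. This proves the claim.

Since $\omega$ is non-degenerate on $\q/\rr$, the weights of $\q/\rr$ restrict on $T$ to $0$ or $-\ep_1$. Lemma \ref{cartan} now gives $\omega=0$, as in Proposition \ref{big}.
\end{proof}

\subsection{The weight $(1,1,1)$}

\begin{pro}\label{xi}
For $\mu=(1,1,1)$, the space $H^2(\p,V)_\mu$ is one-dimensional and is spanned by the image of $\Xi$.
\end{pro}
\begin{proof}
The partners of $x\pa_y$ and $x\pa_z$ are $y^{(2)}z\pa_x$ and $yz^{(2)}\pa_x$. The two corresponding brackets form a basis of $L_\nu$. So the class of $\omega$ has a unique representative with $\uu\subset\rr$. For this representative,
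$$\omega([x\pa_j,f\pa_x],Z)=-\omega(f\pa_x,[x\pa_j,Z])\qquad(j=2,3,\ \deg f\geq2).$$
The brackets on the left span the fields of $x$-degree $0$ in $L_1$ and $L_2$. If $Z\in L_0$ has $x$-degree $0$, then $[x\pa_j,Z]\in\uu$. Hence $\q\cap L_0\subset\rr$.

The same formula shows that $\omega$ is determined by the pairing between the parts of $L_1$ of $x$-degrees $-1$ and $1$. This pairing is invariant under the algebra $\mathfrak{sl}_2$ acting on $y$ and $z$. The two modules are $\mathfrak{sl}_2$ and $\mathfrak{gl}_2=\mathfrak{sl}_2\oplus F$, so the pairing is unique up to a scalar. By Proposition \ref{inj}, the dimension is at most $1$.

The cocycle $\Xi$ has weight $(1,1,1)$ and vanishes when one argument is in $\uu$. Also $\Xi(y^{(2)}\pa_z,z^{(2)}\pa_y)=\pa_x$. By the uniqueness of the representative, its class is non-zero.
\end{proof}

Proposition \ref{main}(ii) now follows from subsection 4.1 and Propositions \ref{inj}, \ref{neg}, \ref{single}, \ref{big}, \ref{three} and \ref{xi}.

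\end{document}
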